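\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\cI}{\mathcal I}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Mean values of Weyl sums over boxes with short sides in any coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp mean value estimates for Weyl sums of degree $n\ge4$ and length $N$ over every box of volume at least $1/N$. When only the $j$th side is short, its length may be as small as $N^{-n/(n-j+1)}$. The case $j=n$ is the small cap theorem of Jeong--Oh, and the case $j=1$ contains Wooley's theorem on the Vinogradov system without its linear equation. The proof combines a mean value estimate for arbitrary weights with a maximal estimate for shifts of polynomials. Both are deduced from the decoupling theorem of Bourgain--Demeter--Guth.
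\end{abstract}

\maketitle

\section{Introduction}

Vinogradov's mean value theorem determines the moments over $\T^n$ of the Weyl sum
\[
 f(x)=\sum_{k=1}^N e(P_x(k)),\qquad P_x(t)=x_1t+\dots+x_nt^n .
\]
Two mechanisms account for these moments. Square root cancellation gives $|f|$ the size $N^{1/2}$. Constructive interference gives it the size $N$ on a box of volume about $N^{-D}$, where $D=n(n+1)/2$. It is natural to ask whether the same two mechanisms govern smaller domains.

\begin{question}
For which sets $S\subset\T^n$ and exponents $p$ do we have
\begin{equation}\label{eq:Q}
 \int_S|f|^p\lesssim_\e N^\e\bigl(|S|N^{p/2}+N^{p-D}\bigr)\,?
\end{equation}
\end{question}

Wooley's extended main conjecture \cite[Section 8]{W23} predicts \eqref{eq:Q} for all measurable sets that are not too small. Jeong--Oh \cite{JO} proved it for $n\ge4$ when $S$ confines the leading coefficient $x_n$ to an interval. Here we allow any of the coefficients to be confined, and several of them at once.

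\subsection{Mean values over boxes and thin sets}

Write $f_a(x)=\sum_{k=1}^Na_ke(P_x(k))$, where $|a_k|\le1$.

\begin{theorem}\label{thm:box}
Let $n\ge4$ and $1\le j\le n$. Let $\sigma_j,\dots,\sigma_n\ge0$ have sum $\sigma$, and suppose that
\begin{equation}\label{eq:range}
 (n-j)\sigma+\max_i\sigma_i\le n .
\end{equation}
Let $B=[0,1]^{j-1}\times H_j\times\dots\times H_n$, where $H_i$ is any interval of length $N^{-\sigma_i}$. Then for $2\le p<\infty$,
\begin{equation}\label{eq:main}
 \int_B|f|^p\lesssim_\e N^\e\bigl(N^{p/2-\sigma}+N^{p-D}\bigr).
\end{equation}
The same bound holds for every $f_a$ if $j=n$, if $p$ is an even integer, or if $\sigma$ is an integer.
\end{theorem}

Condition \eqref{eq:range} covers in particular
\begin{enumerate}
\item every box of volume at least $1/N$;
\item every box whose only short side is the $j$th, with $0\le\sigma\le n/(n-j+1)$.
\end{enumerate}
Both terms in \eqref{eq:main} are attained when $B$ is centered at the origin.

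For $\sigma=0$ the theorem is due to Bourgain--Demeter--Guth \cite{BDG}; see also Wooley \cite{W19}. The case $j=n$ is exactly the main theorem of \cite{JO}, which settled a conjecture of Demeter--Guth--Wang \cite{DGW}. Its cubic analogue was treated by Guth--Maldague \cite{GM} and Maldague--Oh \cite{MO}. Oh--Yeon \cite{OY} studied the single short side $x_{n-1}\in[0,N^{-\sigma}]$ for $\sigma\le1$, assuming small cap decoupling when $n\ge4$. For that side Theorem~\ref{thm:box} reaches $\sigma=n/2$.

A single side of length $N^{-j}$ in the $j$th coordinate corresponds to deleting the $j$th equation from the Vinogradov system, a problem studied by Brandes--Wooley \cite{BW}. Wooley \cite{W26a} recently solved it for $j=1$, using efficient congruencing modulo $t^2$ \cite{W26b}. Thus case (2) joins the theorem of Wooley to that of Jeong--Oh. Our proof uses neither.

Theorem~\ref{thm:box} follows from a statement in which only the sizes of the neighborhoods of the domain matter.

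\begin{theorem}\label{thm:set}
Let $n\ge2$ and $1\le j\le n$. Suppose that
\[
 0\le\sigma\le(D-1)/2,\qquad 0\le\nu\le j,\qquad (n-j)\sigma+\nu\le n .
\]
Let $S\subset\T^n$ be measurable and invariant under translations in $x_1,\dots,x_{j-1}$. Assume that for all $1\le M\le N$ the $M^{-\nu}$ neighborhood of $S$ has measure at most $C_0M^{-\sigma}$. Then for $2\le p<\infty$,
\[
 \int_S|f|^p\lesssim_{\e,C_0}N^\e\bigl(N^{p/2-\sigma}+N^{p-D}\bigr).
\]
If $j=n$, the same bound holds for every $f_a$.
\end{theorem}

For example, \eqref{eq:Q} holds for every convex set when $p\ge n(n+1)-2$. Also, the interval in the theorem of \cite{JO} may be replaced by the $N^{-n}$ neighborhood of a regular Cantor set of dimension $1-\sigma/n$.

We do not prove \eqref{eq:Q} for all boxes. That statement would contain the main conjecture for the Vinogradov system with any one equation deleted, which to our knowledge is open for $1<j<n$. Corollary~\ref{cor:thin} identifies the exponents that our method leaves open for a single short side.

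\subsection{A mean value estimate for arbitrary weights}

For an interval $\tau\subset\R$, define a norm on $\R^n$ and its unit ball by
\[
 \|y\|_\tau=|\tau|\sup_{t\in\tau}|P_y'(t)|,\qquad \tau^*=\{y:\|y\|_\tau<1\}.
\]
The modulus of a sum over $k\in\tau$ is roughly constant on translates of $\tau^*$. A weight is a bounded measurable function $w\ge0$ on $\T^n$, and we put
\[
 w_\tau(x)=\sup_{y\in\tau^*}w(x+y).
\]

\begin{theorem}\label{thm:weight}
Let $n\ge2$ and $p\ge D+1$, and let $N$ be a power of two. Let $\cI_M$ be the partition of $[0,N)$ into intervals of length $M$. For every weight $w$ and all $|a_k|\le1$,
\[
 \int_{\T^n}\Bigl|\sum_{0\le k<N}a_ke(P_x(k))\Bigr|^pw(x)\,dx
 \lesssim_\e N^{p-D+\e}\sum_{\substack{1\le M\le N\\ M\ \mathrm{dyadic}}}M^{D-p/2}\E_{\tau\in\cI_M}\int_{\T^n}w_\tau .
\]
\end{theorem}

If $w$ is the indicator of $\{x_n\in H\}$ for an interval $H$, then $\int w_\tau\lesssim|H|+M^{-n}$. This already gives the theorem of \cite{JO}.

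\subsection{Proof strategy and organization}

For the slab $\{x_j\in H\}$ the corresponding bound is $|H|+N^{n-j}M^{-n}$, which is trivial for $M\le N^{1-j/n}$. We therefore first average the domain over the $N$ shifts $P(t)\mapsto P(t+z)$. This use of translation invariance goes back to Wooley \cite{W12} and also underlies \cite{BW,OY}. The new point is Proposition~\ref{prop:shift}: the averaged indicator keeps a small integral even after we take its supremum over $\tau^*$.

This proposition and Theorem~\ref{thm:weight} both rest on Lemma~\ref{lem:dec}. It is a refined decoupling inequality in the sense of Guth--Iosevich--Ou--Wang \cite{GIOW}; see \cite{CLPY} for curves. We reduce it to \cite{BDG} by the cylindrical approximation of Pramanik--Seeger \cite{PS}, with a dimension that varies with the scale.

The proof of Theorem~\ref{thm:weight} follows the high low method of Guth--Maldague--Wang \cite{GMW} and the broad narrow method of Bourgain--Guth \cite{BG}. A concave truncation takes the place of wave packet pruning. The high frequencies of a square function were also treated as functions on a cone in \cite{GM,JO}.

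Sections~\ref{sec:over}--\ref{sec:broad} prove Theorem~\ref{thm:weight}. Section~\ref{sec:shift} treats the shifts, and Section~\ref{sec:app} contains the applications, including Theorems~\ref{thm:box} and~\ref{thm:set}. Two standard lemmas are proved in the appendix.

\subsection{Notations}

We write $e(t)=e^{2\pi it}$, $D_l=l(l+1)/2$, $d=D_{n-1}=D-n$, and $\gamma_l(t)=(t,\dots,t^l)$. Constants may depend on $n$ and $p$. The notation $A\lessapprox B$ means $A\lesssim_\e N^\e B$ for all $\e>0$, and $\E$ denotes an average. Functions on $\T^n$ are regarded as periodic functions on $\R^n$. Unmarked integrals are over $\T^n$, and $\mathbf e_1=(1,0,\dots,0)$.

Dyadic intervals are half open and have length at least $1$. The left endpoint of $\tau$ is $t_\tau$, and $\cI_M(\tau)$ is its partition into intervals of length $M$. Put
\[
 T_zx=\bigl(P_x^{(i)}(z)/i!\bigr)_{i=1}^n,\qquad\text{so that}\qquad P_{T_zx}(t)=P_x(t+z)-P_x(z).
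\]
For $z\in\Z$, the map $T_z$ is a measure preserving automorphism of $\T^n$. We have
\begin{equation}\label{eq:norm}
 \|y\|_\tau\sim\sum_i|\tau|^i|(T_{t_\tau}y)_i|,\qquad
 \|y\|_\theta\le\frac{|\theta|}{|\tau|}\|y\|_\tau\quad(\theta\subset\tau).
\end{equation}
Fix a Schwartz function $\varphi\ge0$ on $\R^n$ with integral $1$ and Fourier support in $[-1,1]^n$. Fix an even function $\psi\in C_c^\infty(-1,1)$ equal to $1$ on $[-1/2,1/2]$.

\section{The weighted estimate: Overview of the proof}\label{sec:over}

Write $f_\tau(x)=\sum_{k\in\tau}a_ke(P_x(k))$. It is convenient to replace $w_\tau$ by
\[
 \widetilde w_\tau(x)=\sup_{y\in\R^n}w(x+y)(1+\|y\|_\tau)^{-n-1}.
\]
Since $2^k\tau^*$ is covered by $O(2^{kn})$ translates of $\tau^*$, we have
\begin{equation}\label{eq:env}
 w\le\widetilde w_\tau,\qquad \int\widetilde w_\tau\lesssim\int w_\tau,\qquad
 \widetilde w_\tau(x+y)\le(1+\|y\|_\tau)^{n+1}\widetilde w_\tau(x).
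\end{equation}
The main step is the following estimate for broad points.

\begin{proposition}\label{prop:broad}
Let $0<\eta<1/10$, and let $I$ be a dyadic interval whose length $N$ is large in terms of $\eta$. Let $\rho$ be the power of two in $[N^{\eta^2},2N^{\eta^2})$. For $\lambda\ge N^{1/2+\eta}$, put
\[
 U_\lambda=\Bigl\{|f_I|>\lambda,\quad \max_{\tau\in\cI_{N/\rho}(I)}|f_\tau|\le\frac{|f_I|}{6n}\Bigr\}.
\]
Then, with $C=C(n)$ and $M$ dyadic,
\[
 \lambda^{D+1}\int_{U_\lambda}w\lesssim_\eta\rho^C\sum_{M\le\rho^2N^2/\lambda^2}\ \sum_{\theta\in\cI_M(I)}\int|f_\theta|^{D+1}\widetilde w_\theta .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:weight}, assuming Proposition~\ref{prop:broad}]
Set
\[
 \mathcal A(I,w)=|I|^{D-p}\int|f_I|^pw,\qquad
 \mathcal B(I,w)=\sum_{M\le|I|}M^{D-p/2}\E_{\theta\in\cI_M(I)}\int\widetilde w_\theta .
\]
Let $\mathcal S(N)\ge1$ be the least constant such that $\mathcal A\le\mathcal S(N)\mathcal B$ for all dyadic $I$ with $|I|\le N$, all weights, and all coefficients. Trivially $\mathcal S(N)\le N^{p/2}$.

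If $\theta'\subset\theta$, then by \eqref{eq:norm} the envelope of $\widetilde w_\theta$ associated with $\theta'$ equals $\widetilde w_{\theta'}$. Hence
\begin{equation}\label{eq:ind}
 \E_{\theta\in\cI_M(I)}\mathcal A(\theta,\widetilde w_\theta)\le\mathcal S(M)\mathcal B(I,w).
\end{equation}

Let $|I|=N$ be large. We split $\mathcal A(I,w)$ into three parts. The points where $|f_I|\le2N^{1/2+\eta}$ contribute $O(N^{p\eta}\mathcal B(I,w))$. The points where $|f_\tau|>|f_I|/6n$ for some $\tau\in\cI_{N/\rho}(I)$ contribute
\[
 \lesssim\rho^{D+1-p}\E_\tau\mathcal A(\tau,w)\le\mathcal S(N^{1-\eta^2})\mathcal B(I,w).
\]
The remaining points lie in $O(\log N)$ sets $U_\lambda\cap\{|f_I|\le2\lambda\}$. Every $M$ in Proposition~\ref{prop:broad} satisfies $M\le N^{1-\eta}$ and $\lambda M/N\le\rho M^{1/2}$. Therefore
\[
 \lambda^{p-D-1}|f_\theta|^{D+1}\le(N/M)^{p-D-1}\bigl(|f_\theta|^p+\rho^pM^{p/2}\bigr).
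\]
The proposition and \eqref{eq:ind} now give, with $C$ independent of $\eta$,
\[
 \mathcal S(N)\lesssim_\eta N^{p\eta}+\mathcal S(N^{1-\eta^2})+N^{C\eta^2}\mathcal S(N^{1-\eta}).
\]
So $\alpha=\limsup\log\mathcal S(N)/\log N$ satisfies
\[
 \alpha\le\max\{p\eta,\ (1-\eta^2)\alpha,\ C\eta^2+(1-\eta)\alpha\}.
\]
This forces $\alpha\lesssim\eta$. Hence $\alpha=0$, and \eqref{eq:env} finishes the proof.
\end{proof}

\subsection{Preliminaries}

Let $X=(X_1,\dots,X_n)\ne0$ have nonnegative entries. For $s\ge1$, let $i(s)$ be the smallest index that maximizes $X_is^{-i}$. This is a nonincreasing function of $s$. Put
\[
 |y|_{X,z}=\sum_iX_i|(T_zy)_i| .
\]

\begin{lemma}[Key lemma]\label{lem:dec}
Let $M\le N$ be powers of two, and let $\Delta,\Lambda\ge1$. For $\theta\in\cI_M([0,N))$, let $h_\theta,W_\theta,v_\theta$ be functions on $\T^n$ with the following properties.
\begin{enumerate}
\item $h_\theta$ is a linear combination of characters $e(\xi\cdot T_{t_\theta}x)$, $\xi\in\Z^n$, with $|\xi_i|\le X_i$ for all $i$, and $|\xi_i|\ge X_i/\Lambda$ for all $i\in\{i(s):M\le s\le N\}$.
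\item $W_\theta$ and $v_\theta$ are positive, and each satisfies $g(x+y)\le\Lambda(1+|y|_{X,t_\theta})^{4D}g(x)$.
\item $|h_\theta|\le\Lambda W_\theta$.
\end{enumerate}
Then, with $C=C(n,\Delta)$,
\[
 \int\Bigl|\sum_\theta h_\theta\Bigr|^{2\Delta}\Bigl(\sum_\theta W_\theta\Bigr)^{1-\Delta}\min_\theta v_\theta
 \lesssim_{\e,\Delta}\Lambda^CN^\e\mathcal L\sum_\theta\int W_\theta^{\Delta+1}v_\theta,
\]
where
\[
 \mathcal L=\exp\int_M^N(\Delta-D_{n-i(s)})_+\frac{ds}s .
\]
\end{lemma}

For a dyadic interval $\tau$, define
\[
 \omega_\tau(y)=|\tau|^D(1+\|y\|_\tau)^{-4D},\qquad u_\tau=(|f_\tau|^2*\omega_\tau)^{1/2}.
\]
The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:local}
We have $|f_\tau|\lesssim u_\tau$ and
\begin{equation}\label{eq:slow}
 u_\tau^2(x+y)\le(1+\|y\|_\tau)^{4D}u_\tau^2(x).
\end{equation}
For dyadic $M'\le|\tau|$,
\begin{equation}\label{eq:orth}
 \int_\R u_\tau^2(x+s\mathbf e_1)\frac{M'\,ds}{(1+M'|s|)^{4D+2}}\lesssim\sum_{\theta\in\cI_{M'}(\tau)}u_\theta^2(x).
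\end{equation}
\end{lemma}

\begin{lemma}\label{lem:multi}
Let $I=[0,N)$, $K=N/M\ge4\rho$ and $Q=KI^*$. Let $\tau_1,\dots,\tau_n\in\cI_{N/\rho}(I)$ be distinct and pairwise nonadjacent, and let $\Theta_i\subset\cI_M(\tau_i)$. Then
\[
 \frac1{|Q|}\int_Q\prod_{i=1}^n\Bigl|\sum_{\theta\in\Theta_i}f_\theta(x+y)\Bigr|^2dy\lesssim\rho^d\prod_{i=1}^n\sum_{\theta\in\Theta_i}u_\theta^2(x).
\]
\end{lemma}

\section{The weighted estimate: Proof of Lemma~\ref{lem:dec}}

We use the decoupling theorem of \cite{BDG} in the following form; see also \cite{GLYZ}. Let $l\ge1$, let $\kappa$ be a power of two, and let $g_m$, $0\le m<\kappa$, have Fourier support in the $\kappa^{-l}$ neighborhood of $\gamma_l([m/\kappa,(m+1)/\kappa])$. Then for $\Delta\ge1$,
\begin{equation}\label{eq:BDG}
 \Bigl\|\sum_mg_m\Bigr\|_{L^{2\Delta}(\R^l)}^{2\Delta}\le C_\e\kappa^{(\Delta-D_l)_++\e}\Bigl(\sum_m\|g_m\|_{L^{2\Delta}(\R^l)}^2\Bigr)^\Delta .
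\end{equation}
Fix $\kappa$ large in terms of $\e$, $n$ and $\Delta$, and put $\Lambda'=\Lambda\kappa^n$.

\subsection{Two reductions}

For each $i\in\{i(s):M\le s\le N\}$, apply a smooth partition of unity in $\xi_i$ at scale $X_i/4\Lambda'$. This splits the family $(h_\theta)$ into $O(\Lambda'^n)$ families. In each nonzero family there are numbers $c_i$, independent of $\theta$, such that for these $i$
\begin{equation}\label{eq:ci}
 |c_i|\ge X_i/2\Lambda,\qquad|\xi_i/c_i-1|\le\kappa^{-n}.
\end{equation}
Each piece of $h_\theta$ is an average of its translates against a kernel that decays rapidly for $|y|_{X,t_\theta}>\Lambda'$. By (2) and (3), the piece is $O_\kappa(\Lambda^CW_\theta)$. It suffices to treat one such family.

Next replace $W_\theta$ by $\sup_yW_\theta(x+y)(1+|y|_{X,t_\theta}/\Lambda')^{-4D}$, and do the same for $v_\theta$. This changes them by factors between $1$ and $O_\kappa(\Lambda^C)$. Both now satisfy
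\begin{equation}\label{eq:flat}
 g(x+y)\le(1+|y|_{X,t_\theta}/\Lambda')^{4D}g(x).
\end{equation}

\subsection{One step}

For a dyadic $\tau\subset[0,N)$ with $|\tau|\ge M$, put
\[
 h_\tau=\sum_{\theta\subset\tau}h_\theta,\quad W_\tau=\sum_{\theta\subset\tau}W_\theta,\quad v_\tau=\min_{\theta\subset\tau}v_\theta,\quad
 J_\tau=\int|h_\tau|^{2\Delta}W_\tau^{1-\Delta}v_\tau .
\]
Split $\tau$ into at most $\kappa$ equal intervals $\tau'$. For nonnegative numbers $b_{\tau'}$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \Bigl(\sum_{\tau'}b_{\tau'}^2\Bigr)^\Delta W_\tau^{1-\Delta}v_\tau\le\sum_{\tau'}b_{\tau'}^{2\Delta}W_{\tau'}^{1-\Delta}v_{\tau'} .
\end{equation}
Together with Cauchy--Schwarz, this yields
\begin{equation}\label{eq:triv}
 J_\tau\le\kappa^\Delta\sum_{\tau'}J_{\tau'} .
\end{equation}

Let $s=|\tau|\ge\kappa M$, $i=i(s)$ and $l=n-i$. Call $s$ good if $X_ms^{-m}\le X_is^{-i}/\Lambda'$ for all $m\ne i$. We claim that for good $s$,
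\begin{equation}\label{eq:good}
 J_\tau\le C_\e\kappa^{(\Delta-D_l)_++\e}\sum_{\tau'\in\cI_{s/\kappa}(\tau)}J_{\tau'},
\end{equation}
with $C_\e$ independent of $\kappa$ and $\Lambda$. For $l=0$ this follows from \eqref{eq:triv}.

For $l\ge1$, write $r(t)=(t-t_\tau)/s$. Define a linear map $\zeta\mapsto y(\zeta)$ from $\R^l$ to $\R^n$ by
\[
 P_{y(\zeta)}(t)=\text{constant}+\frac{s^i}{c_i}\sum_{k=1}^l\binom{i+k}{i}^{-1}\zeta_k\,r(t)^{i+k}.
\]
For $t\in\tau$ we have $(T_ty(\zeta))_i=c_i^{-1}\zeta\cdot\gamma_l(r(t))$. Since $s$ is good, \eqref{eq:ci} gives
\[
 X_m|(T_ty(\zeta))_m|\lesssim X_ms^{i-m}|\zeta|/|c_i|\lesssim\kappa^{-n}|\zeta|\qquad(m\ne i).
\]
Thus, for $\theta\subset\tau$ and every frequency $\xi$ occurring in $h_\theta$,
\begin{equation}\label{eq:cyl}
 \xi\cdot T_{t_\theta}y(\zeta)=\zeta\cdot\gamma_l(r(t_\theta))+O(\kappa^{-n}|\zeta|),\qquad|y(\zeta)|_{X,t_\theta}\lesssim\Lambda|\zeta| .
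\end{equation}

Let $\chi\ne0$ be a Schwartz function on $\R^l$ with Fourier support in the unit ball. Since $l<n$, the first part of \eqref{eq:cyl} shows that \eqref{eq:BDG} applies, for each $x$, to the functions
\[
 g_{\tau'}(\zeta)=\chi(\zeta/\kappa^n)\,h_{\tau'}(x+y(\zeta)).
\]
Multiply the resulting inequality by $W_\tau(x)^{1-\Delta}v_\tau(x)$, and use \eqref{eq:holder} with $b_{\tau'}=\|g_{\tau'}\|_{2\Delta}$. By \eqref{eq:flat} and the second part of \eqref{eq:cyl}, moving the weights from $x$ to $x+y(\zeta)$ changes them by a factor at most $(1+C|\zeta|/\kappa^n)^{4D\Delta}$. The decay of $\chi$ absorbs this factor. Integrating over $x\in\T^n$ gives \eqref{eq:good}.

\subsection{Iteration}

Pass from $[0,N)$ to the intervals $\theta$ through the scales $s=N\kappa^{-k}$. If $s$ is not good, then $1/\Lambda'<(X_m/X_i)s^{i-m}\le1$ for some $m\ne i$. For each pair $(i,m)$ this confines $\log s$ to an interval of length $\log\Lambda'$. So $O(1+\log\Lambda/\log\kappa)$ steps are not good. Using \eqref{eq:triv} for these steps, and for a final incomplete step, costs $O_\kappa(\Lambda^C)$.

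The function $(\Delta-D_{n-i(s)})_+$ is nonincreasing. Hence the good steps cost at most
\[
 (C_\e\kappa^\e)^{\log N/\log\kappa}\mathcal L\le N^{2\e}\mathcal L,
\]
once $\kappa^\e\ge C_\e$. Finally $J_\theta\lesssim_\kappa\Lambda^C\int W_\theta^{\Delta+1}v_\theta$. This proves the lemma. \qed

\section{The weighted estimate: Proof of Proposition~\ref{prop:broad}}\label{sec:broad}

After applying $T_{t_I}$, we may assume $I=[0,N)$. We may also assume $w\not\equiv0$. Put
\[
 b=\rho^3N/\lambda,\qquad\Phi(t)=\min(t,b\sqrt t),\qquad g_M=\sum_{\theta\in\cI_M(I)}\Phi(u_\theta^2).
\]
The function $\Phi$ is increasing, concave and subadditive, and $\Phi(Ct)\le C\Phi(t)$ for $C\ge1$. In particular \eqref{eq:slow} also holds for $\Phi(u_\tau^2)$.

\subsection{Choice of a scale}

Let $M_m=\min(\rho^m,N)$ for $0\le m\le\lceil\eta^{-2}\rceil$, and let $C_1=C_1(n)$ be large. Everywhere $g_1\le C_1N$. On $U_\lambda$ we have $g_N\gtrsim\min(\lambda^2,b\lambda)\ge\rho N$. So each $x\in U_\lambda$ has a first index $m\ge1$ with $g_{M_m}(x)>C_1^{m+1}N$.

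Fix $m$, and let $\Omega\subset U_\lambda$ be the set of points with this index. We may assume that $\Omega$ is nonempty. Write
\[
 M=M_m,\qquad M'=M_{m-1},\qquad K=N/M,\qquad Q=KI^* .
\]
Below, $\theta$ ranges over $\cI_M(I)$. By \eqref{eq:norm}, $Q\subset\theta^*$ for all $\theta$. Restricting \eqref{eq:orth} to $|s|\le1/M$ and using \eqref{eq:slow} gives $g_M\lesssim\rho g_{M'}$. Consequently, on $\Omega+Q$,
\begin{equation}\label{eq:stop}
 g_M\gtrsim C_1^{m+1}N,\qquad g_{M'}\lesssim C_1^mN,\qquad g_M\lesssim_\eta\rho N,
\end{equation}
where the first two constants do not depend on $C_1$.

At a point of $\Omega$ we have
\[
 \lambda\lesssim\sum_\theta u_\theta\le(Kg_M)^{1/2}+g_M/b\lesssim_\eta(K\rho N)^{1/2}+\lambda\rho^{-2}.
\]
As $N$ is large, this gives $M\le\rho^2N^2/\lambda^2$, and therefore $K\ge4\rho$.

\subsection{The high frequency part}

Let $G_\theta$ be the convolution of $\Phi(u_\theta^2)$ with
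\[
 M^D\varphi\bigl(M(T_{t_\theta}y)_1,\dots,M^n(T_{t_\theta}y)_n\bigr).
\]
Then $G_\theta\sim\Phi(u_\theta^2)$, and $G_\theta$ is a combination of characters $e(\xi\cdot T_{t_\theta}x)$ with $|\xi_i|\le M^i$. Multiply its coefficients by $1-\psi(\xi_1/M')$, and call the result $h_\theta$.

The difference $G_\theta-h_\theta$ is the convolution of $G_\theta$ in the variable $x_1$ with $M'\check\psi(M's)$. So \eqref{eq:slow} gives $|h_\theta|\lesssim\rho^{4D}\Phi(u_\theta^2)$. Jensen's inequality, \eqref{eq:orth} and subadditivity give
\[
 |G_\theta-h_\theta|\lesssim\Phi\Bigl(\sum_{\theta'\in\cI_{M'}(\theta)}u_{\theta'}^2\Bigr)\le\sum_{\theta'\in\cI_{M'}(\theta)}\Phi(u_{\theta'}^2).
\]
If $C_1$ is large, \eqref{eq:stop} therefore implies $|\sum_\theta h_\theta|\ge N$ on $\Omega+Q$.

Apply Lemma~\ref{lem:dec} with
\[
 X_i=M^i,\quad\Delta=d,\quad\Lambda=C\rho^{4D},\quad W_\theta=\Phi(u_\theta^2),\quad v_\theta=\widetilde w_\theta,\quad\e=\eta^2 .
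\]
If some $W_\theta$ vanishes, add a positive constant and let it tend to zero. Here $i(s)=1$ for $s\ge M$, so $\mathcal L=1$. Since $d+1\le D+1\le2d+2$, we have $W_\theta^{d+1}\le b^{2d+1-D}u_\theta^{D+1}$. Also $\widetilde w_\theta*\omega_\theta\lesssim\widetilde w_\theta$ by \eqref{eq:env}, so Jensen's inequality lets us replace $u_\theta$ by $|f_\theta|$ in the integrals. We obtain
\begin{equation}\label{eq:high}
 N^{d+1}\int_{\Omega+Q}\min_\theta\widetilde w_\theta\lesssim_\eta\rho^C(N/\lambda)^{2d+1-D}\sum_\theta\int|f_\theta|^{D+1}\widetilde w_\theta .
\end{equation}

\subsection{The density of broad points}

Fix $x\in\Omega+Q$, and call $\theta$ light if $u_\theta(x)\le b$. By \eqref{eq:stop}, for $y\in Q$,
\[
 \sum_{\theta\text{ light}}u_\theta^2(x)\lesssim_\eta\rho N,\qquad
 \sum_{\theta\text{ not light}}|f_\theta(x+y)|\lesssim g_M(x)/b\lesssim_\eta\lambda\rho^{-2}.
\]
Suppose that $x+y\in U_\lambda$. The intervals $\tau\in\cI_{N/\rho}(I)$ with $|f_\tau(x+y)|\le\lambda/2\rho$ contribute at most half of $|f_I(x+y)|$. So there are at least $3n$ other intervals, and $n$ of these are pairwise nonadjacent. In each of them, the sum over the light $\theta$ has modulus at least $\lambda/4\rho$.

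Apply Lemma~\ref{lem:multi} to each of the at most $\rho^n$ possible tuples. This gives
\[
 |\{y\in Q:x+y\in U_\lambda\}|\lesssim_\eta\rho^C(N/\lambda^2)^n|Q| .
\]
For $y\in Q$ we also have $w(x+y)\lesssim\min_\theta\widetilde w_\theta(x)$. Hence
\[
 \int_\Omega w=\int\frac1{|Q|}\int_Q(w1_\Omega)(x+y)\,dy\,dx\lesssim_\eta\rho^C(N/\lambda^2)^n\int_{\Omega+Q}\min_\theta\widetilde w_\theta .
\]
Insert \eqref{eq:high}. Since $D=d+n$, the powers of $N$ cancel, and the power of $\lambda$ is $-D-1$. Summing over $m$ proves the proposition. \qed

\section{A maximal estimate for shifts}\label{sec:shift}

\begin{proposition}\label{prop:shift}
Let $N$ be a power of two, and let $\tau\subset[0,2N)$ be an interval of length $M\ge1$. Let $1\le R,V\le(2N)^D$ satisfy
\begin{equation}\label{eq:RV}
 RV^{i-j}\le M^i\qquad(j\le i\le n).
\end{equation}
Let $S\subset\T^n$ be measurable and invariant under translations in $x_1,\dots,x_{j-1}$, and let $S^+$ be its $1/R$ neighborhood. Then the weight $w=\E_{0\le z<N}1_S\circ T_z$ satisfies
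\[
 \int w_\tau\lessapprox|S^+|+1/V .
\]
\end{proposition}

\begin{proof}
We may assume $S\ne\emptyset$. For a function $g$, write $\langle g\rangle=\E_{0\le z<N}g\circ T_z$.

\smallskip\noindent\emph{Step 1: Frequency decomposition.}
Let $F=1_{S^+}*R^n\varphi(R\,\cdot)$. Then $0\le F\le1$ and $\int F=|S^+|$. The frequencies of $F$ satisfy $|\xi_i|\le R$, and $\xi_i=0$ for $i<j$.

Let $\mathcal X$ be the set of vectors $X$ with entries in $\{0,2,4,8,\dots\}\cap[0,4R)$ and with $X_i=0$ for $i<j$. Put $L=\#\mathcal X$, so that $L\lessapprox1$. For $X\in\mathcal X$, define $W_X$ by
\[
 \widehat{W_X}(\xi)=\widehat F(\xi)\prod_i\exp(-|\xi_i|/X_i),
\]
where a factor with $X_i=0$ means $1_{\xi_i=0}$. Thus $W_X$ is obtained from $F$ by convolving with a Poisson kernel of width comparable to $1/X_i$ when $X_i\ne0$, and by averaging in $x_i$ when $X_i=0$. It follows that
\begin{equation}\label{eq:WX}
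 0<W_X\le1,\qquad\int W_X=|S^+|,\qquad W_X(x+y)\lesssim W_X(x)\prod_i(1+X_i|y_i|)^2 .
\end{equation}
For the largest $X$ we have $W_X\gtrsim1$ on $S$. Hence
\[
 w\lesssim G:=\max_{X\in\mathcal X}\langle W_X\rangle\le1 .
\]

Put $\psi_0=\psi$, and $\psi_m(t)=\psi(t/m)-\psi(2t/m)$ for $m=2,4,\dots$. For $X,X'\in\mathcal X$, let $F_{X,X'}$ have Fourier coefficients $\widehat{W_{X'}}(\xi)\prod_i\psi_{X_i}(\xi_i)$. Then $W_{X'}=\sum_XF_{X,X'}$ and $F_{0,X'}=|S^+|$. The frequencies of $F_{X,X'}$ satisfy $X_i/4\le|\xi_i|\le X_i$.

For $X_i\ne0$, the multiplier $\psi_{X_i}(t)\exp(-|t|/X_i')$ is a smooth bump at scale $X_i$, uniformly in $X_i'$. Its kernel is dominated by the Poisson kernel of that width, and so is the normalized derivative of the kernel. Therefore
\begin{equation}\label{eq:FX}
 |F_{X,X'}|\lesssim W_X,\qquad|\partial_iF_{X,X'}|\lesssim X_iW_X .
\end{equation}

Values $G\le2(L|S^+|+1/V)$ give an acceptable contribution. Let $\beta$ be dyadic with $L|S^+|+1/V\le\beta\le1$. There are $O(\log2N)$ such $\beta$. Each point with $\beta<G\le2\beta$ lies in one of the sets
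\[
 \Omega=\bigl\{|\langle F_{X,X'}\rangle|>\beta/L,\quad\langle W_X\rangle\le2\beta\bigr\},\qquad X\ne0 .
\]
So it suffices to prove, for fixed $\beta,X,X'$, that
\begin{equation}\label{eq:goal}
 \beta|\Omega+\tau^*|\lessapprox|S^+| .
\end{equation}

\smallskip\noindent\emph{Step 2: The measure of $\Omega$.}
Let
\[
 \mathcal C=\{y:|y|_{X,z}<c/L\text{ for all integers }0\le z<N\},
\]
with $c=c(n)$ small. By \eqref{eq:WX} and \eqref{eq:FX}, on $\Omega+\mathcal C$ we have $|\langle F_{X,X'}\rangle|\ge\beta/2L$ and $\langle W_X\rangle\lesssim\beta$. Let $i(s)$ be the index associated with $X$, and put
\[
 r=\max(1,N/V),\qquad\Delta=D_{n-i(r)},\qquad\Gamma=\exp\int_1^rD_{n-i(s)}\frac{ds}s .
\]
We claim that
\begin{equation}\label{eq:small}
 \beta|\Omega+\mathcal C|\lessapprox|S^+|/\Gamma .
\end{equation}
If $r=1$ or $\Delta=0$, then $\Gamma=1$, and the claim follows from $\int|\langle F_{X,X'}\rangle|\lesssim|S^+|$.

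Otherwise apply Lemma~\ref{lem:dec} to the unit intervals $\theta=[z,z+1)$, with
\[
 h_\theta=F_{X,X'}\circ T_z,\qquad W_\theta=W_X\circ T_z,\qquad v_\theta=1,\qquad\Lambda=O(1).
\]
Since $D_{n-i(s)}$ is nondecreasing, $\mathcal L=r^\Delta/\Gamma$. Also $\int W_X^{\Delta+1}\le|S^+|$. We obtain
\[
 (N\beta)^{\Delta+1}|\Omega+\mathcal C|\lessapprox r^\Delta\Gamma^{-1}N|S^+| .
\]
As $r=N/V\le N\beta$, this gives \eqref{eq:small}.

\smallskip\noindent\emph{Step 3: Covering $\tau^*$.}
In the coordinates $\zeta=T_{t_\tau}y$, the set $\tau^*$ lies in a box $|\zeta_i|\lesssim M^{-i}$. Taylor's formula gives, for $0\le z<N$,
\[
 |y|_{X,z}\lesssim\sum_iY_i|\zeta_i|,\qquad Y_i=\max_{l\le i}X_lN^{i-l}.
\]
Hence $\tau^*$ is covered by $\lessapprox\prod_i\max(1,Y_iM^{-i})$ translates of $\mathcal C$. In view of \eqref{eq:small}, it remains to show that this product is $O(\Gamma)$.

We have $\Gamma=\prod_{i=1}^n\Gamma_i$, where
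\[
 \Gamma_i=\exp\int_1^r(i-i(s))_+\frac{ds}s\ge1 .
\]
Let $\mu(s)=\max_lX_ls^{-l}$. Then $d\log\mu/d\log s=-i(s)$ apart from finitely many points, and $\mu(1)\le4R$. For $j\le l\le i$, condition \eqref{eq:RV} gives
\[
 \Gamma_i\ge\frac{r^i\mu(r)}{\mu(1)}\ge\frac{X_lr^{i-l}}{4R}\ge\frac{X_lN^{i-l}}{4RV^{i-j}}\ge\frac{X_lN^{i-l}}{4M^i}.
\]
Since $X_l=0$ for $l<j$, we get $\max(1,Y_iM^{-i})\le4\Gamma_i$. This proves \eqref{eq:goal}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Proof of Theorem~\ref{thm:set}}

We may assume $p\ge D+1$. Indeed, at $p=D+1$ the term $N^{p/2-\sigma}$ dominates, and $|S|\le C_0N^{-\sigma}$. So smaller exponents follow by H\"older's inequality.

Let $N_1$ be the power of two in $[N,2N)$, and let $I=[0,2N_1)$. Put $f^\vartheta(x)=\sum_{k\in I}e(k\vartheta)e(P_x(k))$. For integers $0\le z<N_1$,
\[
 |f(T_zx)|=\Bigl|\sum_{z<k\le z+N}e(P_x(k))\Bigr|\le\int_0^1|f^\vartheta(x)|\,\Bigl|\sum_{k=1}^Ne(k\vartheta)\Bigr|\,d\vartheta .
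\]
The last kernel does not depend on $z$ and has integral $O(\log2N)$. Since $T_z$ preserves measure, averaging over $z$ gives
\[
 \int_S|f|^p\lessapprox\sup_\vartheta\int|f^\vartheta|^pw,\qquad w=\E_{0\le z<N_1}1_S\circ T_z .
\]
Theorem~\ref{thm:weight} now yields, for every measurable $S$,
\begin{equation}\label{eq:master}
 \int_S|f|^p\lessapprox N^{p-D}\sum_{M\le2N_1}M^{D-p/2}\E_{\tau\in\cI_M(I)}\int w_\tau .
\end{equation}

Apply Proposition~\ref{prop:shift} with $N_1$ in place of $N$, and with $R=M^\nu$ and $V=M^\sigma$. Condition \eqref{eq:RV} follows from $\nu+(i-j)\sigma\le i$. This inequality holds at $i=j$ and at $i=n$, and hence in between. We get $\int w_\tau\lessapprox M^{-\sigma}$. The sum in \eqref{eq:master} is then $\lessapprox1+N^{D-p/2-\sigma}$, as required.

If $j=n$, apply Theorem~\ref{thm:weight} on $I$ directly to $f_a$ with $w=1_S$. For $y\in\tau^*$ we have $|y_n|\lesssim M^{-n}\le M^{-\nu}$. So $\int w_\tau\lesssim M^{-\sigma}$, and the same bound follows. \qed

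\subsection{Proof of Theorem~\ref{thm:box}}

Take $\nu=\max_i\sigma_i$. By \eqref{eq:range},
\[
 (n-j+1)\nu\le n\le j(n-j+1),
\]
so $\nu\le j$. Also $\sigma\le n\le(D-1)/2$, since $n\ge4$. For $M\le N$, the $M^{-\nu}$ neighborhood of $B$ has measure
\[
 \lesssim\prod_{i\ge j}(N^{-\sigma_i}+M^{-\nu})\lesssim M^{-\sigma}.
\]
Theorem~\ref{thm:set} gives \eqref{eq:main}, and also the bound for $f_a$ when $j=n$.

Let $\Psi$ be the periodization of $\prod_{i\ge j}(1-N^{\sigma_i}|x_i|)_+$ in $x_j,\dots,x_n$. Its Fourier coefficients are nonnegative, and a translate of $\Psi$ is $\gtrsim1$ on $B$. If $p$ is an even integer, expanding the power gives
\[
 \int_B|f_a|^p\lesssim\int|f|^p\Psi .
\]
The support of $\Psi$ is covered by $2^n$ translates of $B$, so \eqref{eq:main} holds for $f_a$. If $\sigma$ is an integer, the two terms of \eqref{eq:main} agree at the even exponent $p=2(D-\sigma)$. Smaller $p$ follow by H\"older's inequality, and larger $p$ from $|f_a|\le N$. \qed

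\smallskip
For sharpness, let $B$ be centered at the origin. A tent function supported in $B$ has nonnegative Fourier coefficients, so $\int_B|f|^2\gtrsim N|B|$. H\"older's inequality gives the first term. Since $\sigma_i\le j\le i$, the box contains $\{|x_i|\le cN^{-i}\}$, where $|f|\gtrsim N$. This gives the second term.

\subsection{Convex sets and hypersurfaces}

\begin{corollary}
Let $n\ge2$, and let $S\subset[0,1]^n$ be convex. Then \eqref{eq:Q} holds, uniformly in $S$, for $p\ge n(n+1)-2$. If $|S|\ge1/N$, it holds for all $p\ge2$.
\end{corollary}

\begin{proof}
By John's theorem, $S$ lies in a rotated box with sides $O(\ell_i)$, where $\ell_i\le1$ and $\prod\ell_i\lesssim|S|$. If $\prod\ell_i<1/N$, increase the $\ell_i$ within $[0,1]$ until their product is $1/N$. Write $\ell_i=N^{-\sigma_i}$, so that $\sigma=\sum\sigma_i\le1$. For $M\le N$, the $1/M$ neighborhood of the box has measure $O(M^{-\sigma})$. Theorem~\ref{thm:set} with $j=\nu=1$ gives
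\[
 \int_S|f|^p\lessapprox(|S|+1/N)N^{p/2}+N^{p-D}.
\]
Finally, $N^{p/2-1}\le N^{p-D}$ when $p\ge2D-2$.
\end{proof}

Moments on hypersurfaces were studied by Demeter--Langowski \cite{DL}. The next bound needs no curvature. For $\phi=0$ it is the theorem of \cite{W26a}.

\begin{corollary}
Let $n\ge2$, and let $\phi:[0,1]^{n-1}\to\R$ be Lipschitz. For $p\ge2$,
\[
 \int_{[0,1]^{n-1}}|f(\phi(x'),x')|^p\,dx'\lesssim_{\e,\phi}N^\e\bigl(N^{p/2}+N^{p-D+1}\bigr).
\]
\end{corollary}

\begin{proof}
The frequencies of $f$ in $x_1$ lie in $[1,N]$, so
\[
 |f(x)|^p\lesssim N\int_\R|f(x+s\mathbf e_1)|^p(1+N|s|)^{-2}\,ds .
\]
Apply Theorem~\ref{thm:set} with $j=\nu=\sigma=1$ to the sets $\{|x_1-\phi(x')-m/N|\le1/N\}$, and sum over $m\in\Z$ with weights $(1+|m|)^{-2}$.
\end{proof}

\subsection{Thinner slabs}

\begin{corollary}\label{cor:thin}
Let $n\ge4$, $1<j<n$ and $\sigma_*=n/(n-j+1)$. Let $B$ have a single short side, the $j$th, of length $N^{-\sigma}$ with $\sigma_*<\sigma\le j$. Then \eqref{eq:main} holds for all $p\ge2$ outside the range
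\[
 \sigma_*<D-\frac p2<\frac{n(\sigma-1)}{j-1}.
\]
\end{corollary}

\begin{proof}
If $D-p/2\le\sigma_*$, enlarge the short side to length $N^{-\sigma_*}$ and apply Theorem~\ref{thm:box}.

For the other range, by H\"older's inequality it suffices to prove the bound $N^{p/2-\sigma+\e}$ when $D-p/2=t$, where $t=n(\sigma-1)/(j-1)$. Here $\sigma_*<t\le n$, so $p\ge D+1$, and \eqref{eq:master} applies with $S=B$.

Proposition~\ref{prop:shift} with $R=V=M^{\sigma_*}$ gives $\int w_\tau\lessapprox M^{-\sigma_*}$. Moreover $|(T_zy)_j|\lesssim N^{n-j}M^{-n}$ for $y\in\tau^*$ and $0\le z<N_1$. So also $\int w_\tau\lesssim N^{-\sigma}+N^{n-j}M^{-n}$. Therefore
\[
 M^t\int w_\tau\lessapprox N^{t-\sigma}+\min\bigl(M^{t-\sigma_*},\,N^{n-j}M^{t-n}\bigr).
\]
The minimum is largest at $M=N^{1/\sigma_*}$, where it equals $N^{t-\sigma}$. Inserting this in \eqref{eq:master} finishes the proof.
\end{proof}

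\appendix
\section{Standard local estimates}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
In the coordinates $|\tau|^i(T_{t_\tau}x)_i$, a modulation of $f_\tau$ has frequencies in $[0,1]^n$. Reproducing it by a Schwartz kernel gives $|f_\tau|\lesssim u_\tau$. The triangle inequality for $\|\cdot\|_\tau$ gives \eqref{eq:slow}.

Let $\chi$ be a Schwartz function on $\R$ with $|\chi|\ge1$ on $[0,1]$ and Fourier support in $[-1,1]$. For $\theta\in\cI_{M'}(\tau)$, the functions $s\mapsto f_\theta(x+s\mathbf e_1)$ have frequencies in disjoint intervals of length $M'$, and $\|s\mathbf e_1\|_\theta=M'|s|$. Plancherel's theorem and \eqref{eq:slow} give, for $m\in\Z$,
\[
 \int_\R|f_\tau(x+s\mathbf e_1)\chi(M's-m)|^2M'\,ds\lesssim(1+|m|)^{4D}\sum_\theta u_\theta^2(x).
\]
Summing with weights $(1+|m|)^{-4D-2}$ proves \eqref{eq:orth} with $|f_\tau|^2$ in place of $u_\tau^2$.

Now convolve with $\omega_\tau$. It remains to check that $\omega_\theta*\omega_\tau(x)\lesssim\omega_\theta(x)$. Both kernels have integral $O(1)$, so this is clear for $\|x\|_\theta\le2$. Let $\|x\|_\theta>2$. If $\|y\|_\theta\le\|x\|_\theta/2$, then $\omega_\theta(x-y)\lesssim\omega_\theta(x)$. Otherwise \eqref{eq:norm} gives $\omega_\tau(y)\lesssim\omega_\theta(x)$. Integrating the other factor in each case proves the claim.
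\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:multi}]
Use the coordinates $N^iy_i$. The frequencies become $\gamma_n(k/N)$, and $Q$ becomes comparable to a ball of radius $K$. Let $\chi$ be a Schwartz function with Fourier support in the unit ball and $|\chi(y/K)|\ge1$ on $Q$. Put
\[
 g_i(y)=\chi(y/K)\sum_{\theta\in\Theta_i}f_\theta(x+y).
\]
The summands have boundedly overlapping Fourier supports. So Lemma~\ref{lem:local} and \eqref{eq:norm} give $\|g_i\|_2^2\lesssim K^n\sum_{\theta\in\Theta_i}u_\theta^2(x)$.

The Fourier support of $g_i$ lies in a set
\[
 E_i=\{\gamma_n(t)+(0,\zeta):t\in J_i,\ |\zeta|\lesssim1/K\},
\]
where the intervals $J_i$ are $1/2\rho$ separated. On $J_1\times\dots\times J_n$, the map $(t_i)\mapsto\sum_i\gamma_n(t_i)$ is injective and has Jacobian $n!\prod_{i<k}|t_i-t_k|\gtrsim\rho^{-d}$. Hence
\[
 \|1_{E_1}*\dots*1_{E_n}\|_\infty\lesssim\rho^dK^{-n(n-1)}.
\]
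Plancherel's theorem and Cauchy--Schwarz give
\[
 \int_{\R^n}\prod_i|g_i|^2\lesssim\rho^dK^{-n(n-1)}\prod_i\|g_i\|_2^2 .
\]
Dividing by $K^n$ proves the lemma.
\end{proof}

\begin{thebibliography}{GIOW}

\bibitem[BDG]{BDG} J. Bourgain, C. Demeter, L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. 184 (2016).

\bibitem[BG]{BG} J. Bourgain, L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011).

\bibitem[BW]{BW} J. Brandes, T. D. Wooley, \emph{Vinogradov systems with a slice off}, Mathematika 63 (2017).

\bibitem[CLPY]{CLPY} A. Carbery, Z. K. Li, Y. Pang, P.-L. Yung, \emph{A weighted formulation of refined decoupling and inequalities of Mizohata--Takeuchi-type for the moment curve}, arXiv:2510.04345.

\bibitem[DGW]{DGW} C. Demeter, L. Guth, H. Wang, \emph{Small cap decouplings}, Geom. Funct. Anal. 30 (2020).

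\bibitem[DL]{DL} C. Demeter, B. Langowski, \emph{Restriction of exponential sums to hypersurfaces}, Int. Math. Res. Not. (2023).

\bibitem[GIOW]{GIOW} L. Guth, A. Iosevich, Y. Ou, H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. 219 (2020).

\bibitem[GLYZ]{GLYZ} S. Guo, Z. K. Li, P.-L. Yung, P. Zorin-Kranich, \emph{A short proof of $\ell^2$ decoupling for the moment curve}, arXiv:1912.09798.

\bibitem[GM]{GM} L. Guth, D. Maldague, \emph{Small cap decoupling for the moment curve in $\R^3$}, Anal. PDE 17 (2024).

\bibitem[GMW]{GMW} L. Guth, D. Maldague, H. Wang, \emph{Improved decoupling for the parabola}, J. Eur. Math. Soc. 26 (2024).

\bibitem[JO]{JO} S. Jeong, C. Oh, \emph{Amplitude dependent wave envelope type estimates for moment curves and applications}, arXiv:2611.26581.

\bibitem[MO]{MO} D. Maldague, C. Oh, \emph{On the small cap decoupling for the moment curve in $\R^3$}, arXiv:2411.18016.

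\bibitem[OY]{OY} C. Oh, K. Yeon, \emph{An extended Vinogradov's mean value theorem}, preprint (2025).

\bibitem[PS]{PS} M. Pramanik, A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. 129 (2007).

\bibitem[W12]{W12} T. D. Wooley, \emph{The asymptotic formula in Waring's problem}, Int. Math. Res. Not. (2012).

\bibitem[W19]{W19} T. D. Wooley, \emph{Nested efficient congruencing and relatives of Vinogradov's mean value theorem}, Proc. Lond. Math. Soc. 118 (2019).

\bibitem[W23]{W23} T. D. Wooley, \emph{Subconvexity in inhomogeneous Vinogradov systems}, Q. J. Math. 74 (2023).

\bibitem[W26a]{W26a} T. D. Wooley, \emph{The main conjecture for a Vinogradov subsystem}, arXiv:2610.05515.

\bibitem[W26b]{W26b} T. D. Wooley, \emph{Efficient congruencing in $\Z[t]$ modulo $t^2$}, arXiv:2611.03487.

\end{thebibliography}

\end{document}
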